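\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\F{\mathbb F}
\newcommand\N{\mathbb N}
\newcommand\To{\longrightarrow}
\newcommand\wt{\widetilde}
\newcommand\tr{\operatorname{tr}}
\newcommand\ad{\operatorname{ad}}
\renewcommand\Re{\operatorname{Re}}
\newcommand\nc[1]{\langle\!\langle#1\rangle\!\rangle}
\newcommand\arXiv[1]{\href{http://arxiv.org/abs/#1}{arXiv:#1}}

\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{defn}[equation]{Definition}

\title{Kazhdan groups need not be Frobenius stable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We enlarge a power of a Kazhdan group by a finite group of Clifford gates. This preserves both property (T) and the supply of finite dimensional unitary representations, while turning scalars close to $1$ into \emph{noncommuting} unitaries close to $1$.

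Their commutators give a torsion-free hyperbolic group with property (T) which is not Frobenius stable, nor stable in any other Schatten norm, including the trace norm. In fact the defect can be made smaller than any prescribed negative power of the dimension.
\end{abstract}
\maketitle

\section*{Introduction}

Let $\Gamma$ be a finitely presented group, and let $\|\cdot\|_p$ be the \emph{unnormalised} Schatten $p$-norm on matrices, $1\le p\le\infty$. A sequence of maps $\varphi_N\colon\Gamma\to U(d_N)$ is an asymptotic representation if its defect tends to zero,
\begin{equation}\label{defect}
\big\|\varphi_N(x)\varphi_N(y)-\varphi_N(xy)\big\|_p\ \To\ 0\qquad\text{for all }x,y\in\Gamma.
\end{equation}
We call $\Gamma$ \emph{$p$-stable} if every such sequence can be corrected: there are homomorphisms $\sigma_N\colon\Gamma\to U(d_N)$ with $\|\varphi_N(x)-\sigma_N(x)\|_p\to0$ for all $x$. The case $p=2$ is \emph{Frobenius stability}.

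\subsection*{Stable groups \cite{DGLT, BLSW}}
To first order the defect is a 2-cocycle, and when $p=2$ it takes values in a Hilbert space. In this way De Chiffre-Glebsky-Lubotzky-Thom \cite{DGLT} prove that $\Gamma$ is Frobenius stable if $H^2(\Gamma,V)=0$ for every unitary representation $V$. This is the degree 2 version of Kazhdan's property (T), which is the vanishing of every $H^1(\Gamma,V)$. It applies to many $p$-adic lattices, and has an analogue for the other norms with $1<p<\infty$ \cite{LO}.

It has since become clear that Kazhdan groups can be Frobenius stable without any such vanishing in degree 2. Using \cite{BS}, Bader-Lubotzky-Sauer-Weinberger \cite{BLSW} prove stability for most lattices in real Lie groups whose factors have rank $\ge3$, including $Sp_{2g}(\Z)$ for $g\ge3$. They expect it for all irreducible lattices of higher rank. Fournier-Facio \cite{FF} constructs finitely presented stable Kazhdan groups which are far from satisfying the vanishing condition, and Marchionna \cite{Ma} finds stable Kazhdan groups which are finitely presented and simple. So one can ask if property (T) alone is enough.\footnote{It matters that $\Gamma$ is finitely presented. Thom \cite{Th} gives a Kazhdan group which is locally embeddable into finite groups but not residually finite. The regular representations of these finite groups have defect eventually $0$, and cannot be corrected by Malcev's theorem.}

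\subsection*{Unstable groups \cite{Kaz, Vo, Gl}}
The standard source of instability is a sequence of projective representations, for which the defect comes from a \emph{scalar} $e^{2\pi i/N}$. For $\Z^2$ these exist in dimension $N$ \cite{Vo}, so the Frobenius norm of the defect is $O(N^{-1/2})$. Glebe \cite{Gl} extends this to all finitely generated nilpotent groups which are not virtually cyclic.

Kazhdan groups can have such projective representations too; cf. \cite{ISW, Do}. But the familiar ones are too large. For $Sp_4(\Z)\ltimes\Z^4$ the Weil representations have dimension $N^2$, so \eqref{defect} holds when $p>2$ and just fails when $p=2$. Many Kazhdan groups are also known to be unstable for the operator norm \cite{Da, BLSW} and for the \emph{normalised} Hilbert-Schmidt norm \cite{BL}. As far as we know, no finitely presented Kazhdan group has been shown to be unstable for any $p\le2$.

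\begin{mainthm}\label{main}
There is a torsion-free hyperbolic group with property \emph{(T)} which is not $p$-stable for any $p\in[1,\infty]$. In particular it is not Frobenius stable.
\end{mainthm}

For a Frobenius stable group, any defect of operator norm $o\big(d_N^{-1/2}\big)$ can be corrected. Under property (T) alone no other exponent will do, even if we allow the correction to increase the dimension. Theorem \ref{main} follows from the case $k=1$ of the next result.

\begin{mainthm}\label{quant}
For each $k\in\N$ there is a torsion-free hyperbolic Kazhdan group $\Gamma$, a finite subset $S\subset\Gamma$, a constant $c>0$ and maps $\varphi_N\colon\Gamma\to U(d_N)$, with $d_N\to\infty$, such that
\begin{enumerate}
\item[(a)] $d_N^{\,k}\,\big\|\varphi_N(x)\varphi_N(y)-\varphi_N(xy)\big\|_\infty\to0$ for all $x,y\in\Gamma$, but
\item[(b)] for every $N$, every unitary representation $(V,\sigma)$ of $\Gamma$, every linear isometry $\iota\colon\C^{d_N}\to V$ and every $p\in[1,\infty]$,
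$$
\max_{x\in S}\big\|\varphi_N(x)-\iota^*\sigma(x)\,\iota\big\|_p\ \ge\ c\,d_N^{1/p}.
$$
\end{enumerate}
\end{mainthm}

Here $V$ may be infinite dimensional. Since $U(d_N)$ has diameter $2d_N^{1/p}$, the bound in (b) has the largest possible order.

\subsection*{Small elements}
Our $\varphi_N$ will be honest representations of a bigger Kazhdan group $G$, in which one extra relation $w=1$ very nearly holds.

\begin{mainthm}\label{small}
There is a finitely presented Kazhdan group $G$ with the following property. For each $k\in\N$ there is an element $w\in G$ and a sequence of irreducible representations $\pi_N\colon G\to U(d_N)$ such that
\begin{equation}\label{tiny}
\pi_N(w)\ \ne\ 1\qquad\text{and}\qquad d_N^{\,k}\,\big\|\pi_N(w)-1\big\|_\infty\ \To\ 0.
\end{equation}
\end{mainthm}

The $\pi_N$ give an asymptotic representation of $G/\nc w$. Now property (T) works \emph{against} stability: it makes each $\pi_N$ rigid, so it cannot be moved to kill $w$. The Rips construction of Ollivier-Wise \cite{OW} then makes the example hyperbolic.

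To find $w$ we start from a Kazhdan group $H$ containing a Heisenberg group. It has representations $W_N$ of dimension $N^3$ on which a central element $z$ acts by $e^{2\pi i/N}$. This is not nearly close enough to 1. However, by the estimate behind Zassenhaus' lemma \cite{Za}, an iterated commutator of $j$ unitaries of the form $1+O(N^{-1})$ is $1+O(N^{-j})$, and forming it costs nothing in dimension. Commutators of scalars are trivial, so the problem is to make $z$ noncentral.

\subsection*{Controlled gates}
Given a finite set $X$ and a representation $W$ of $H$, the power $H^X$ acts block diagonally on
\begin{equation}\label{block}
\C^X\otimes W\ =\ \bigoplus\nolimits_{x\in X}W.
\end{equation}
So now $z$ can act on one block at a time. Any subgroup $K\subset U(\C^X)$ also acts on \eqref{block}. If it does not simply permute the coordinate lines then the conjugates of these copies of $z$ no longer commute. The free product $H^X*K$ is of course not Kazhdan. But for the right $K$ the two actions satisfy enough relations, independent of $W$, to restore property (T).

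\begin{mainthm}\label{gadget}
Let $H$ be a perfect Kazhdan group which is normally generated by an involution. There is a finite set $X$, a finite subgroup $K\subset U(\C^X)$ which does not permute the coordinate lines, and a Kazhdan group $G$ containing $H^X$ and $K$, such that for every unitary representation $W$ of $H$ the actions of $H^X$ and $K$ on \eqref{block} extend to a unitary representation of $G$. If $H$ is finitely presented then so is $G$.
\end{mainthm}

We take $X=\F_2^m$, and $K$ a group of Clifford gates on $m$ qubits. Property (T) comes from the angles between the invariant vectors of three subgroups, a method due to Dymara-Januszkiewicz \cite{DJ}, Ershov-Jaikin \cite{EJ} and Kassabov \cite{Kas}. One of our three angles is a right angle. The second, estimated in Section \ref{finite}, is \emph{exponentially} close to a right angle as $m\to\infty$. The third may be small, but in Section \ref{powers} we use the isolation trick of Valiant-Vazirani \cite{VV} to show it is at worst \emph{polynomially} small. For large $m$ the exponential wins.

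The group $\Gamma$ of Theorem \ref{quant} depends on $k$, and we do not know if one finitely presented Kazhdan group can serve for all $k$. Our results leave the conjecture of \cite{BLSW} on lattices untouched.

\subsection*{Notation}
Groups are countable and discrete, and representations are unitary, on complex Hilbert spaces. We write $\nc w$ for the normal closure of $w$. For group elements $[g,h]:=ghg^{-1}h^{-1}$, while for matrices $\ad_A(B):=AB-BA$.

For a $d\times d$ matrix $\|A\|_p:=(\tr|A|^p)^{1/p}$, and $\|A\|=\|A\|_\infty$ is the operator norm. These norms are unitarily invariant and satisfy
\begin{equation}\label{holder}
d^{\,-1+1/p}\,\|A\|_1\ \le\ \|A\|_p\ \le\ d^{1/p}\,\|A\|.
\end{equation}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Invariant vectors}
Fix a representation $V$ of a group $G$. For a subgroup $J\subseteq G$ let $P_J$ be the orthogonal projection onto the invariant vectors $V^J$, and set
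$$
Q_J\ :=\ 1-P_J.
$$
Thus $Q_{J'}\le Q_J$ when $J'\subseteq J$. Since $P_J\,\xi$ is $J$-invariant and lies in the closed convex hull of the orbit $J\xi$,
\begin{equation}\label{hull}
\|Q_J\,\xi\|\ \le\ \sup_{g\in J}\|g\xi-\xi\|\ \le\ 2\|Q_J\,\xi\|\qquad\text{for all }\xi\in V.
\end{equation}

\subsection*{Property (T)}
Recall $G$ is \emph{Kazhdan} if every representation with almost invariant unit vectors has a nonzero invariant vector. We use the following facts from \cite[Chapter 1]{BHV}.
\begin{itemize}
\item A Kazhdan group $G$ is finitely generated. For any finite generating set $S$ there is a $\kappa>0$ such that, for all $V$ and all $\xi\in V$,
\begin{equation}\label{kappa}
\max_{g\in S}\|g\xi-\xi\|\ \ge\ \kappa\,\|Q_G\,\xi\|.
\end{equation}
\item Finite groups are Kazhdan. So are quotients of Kazhdan groups, and extensions of one Kazhdan group by another.
\item $SL_3(\Z)\ltimes\Z^3$ is Kazhdan.
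\end{itemize}
It is convenient to replace generators by subgroups.

\begin{lem}\label{subgps}
Given subgroups $J_1,\dots,J_r\subseteq G$, consider the condition that there is a constant $C\ge1$ with
\begin{equation}\label{control}
\|Q_G\,\xi\|\ \le\ C\max_i\|Q_{J_i}\xi\|\qquad\text{for all }V\text{ and all }\xi\in V.
\end{equation}
\begin{enumerate}
\item[(i)] If $G$ is Kazhdan and the $J_i$ generate $G$ then \eqref{control} holds.
\item[(ii)] If the $J_i$ are Kazhdan and \eqref{control} holds then $G$ is Kazhdan.
\end{enumerate}
\end{lem}

\begin{proof}
In (i) the group $G$ is finitely generated, so $\bigcup_iJ_i$ contains a finite generating set. Apply \eqref{kappa} to it, followed by the second inequality of \eqref{hull}.

In (ii) let $\xi_n$ be almost invariant unit vectors for $G$. Then $Q_{J_i}\xi_n\to0$ by \eqref{kappa} for $J_i$. So $Q_G\,\xi_n\to0$, and $P_G\,\xi_n\ne0$ for large $n$.
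\end{proof}

\subsection*{Three subgroups}
Next is the special case of the angle criterion of \cite{DJ, EJ, Kas} that we need. Its proof is short enough to include.

\begin{lem}\label{three}
Let $G$ be generated by subgroups $M$ and $L$. Fix subgroups $Y\subseteq M$, $\,B\subseteq M\cap L$ and $K\subseteq L$ such that $Y$ commutes with $K$. Suppose that on a representation $V$ of $G$,
$$
Q_Y+Q_B\ \ge\ \gamma\,Q_M\qquad\text{and}\qquad Q_B+Q_K\ \ge\ (1-\eta)\,Q_L
$$
for some $0\le\eta<\gamma\le1$. Then $Q_Y+Q_B+Q_K\ge(\gamma-\eta)\,Q_G$.
\end{lem}

\begin{proof}
The self-adjoint operator $Q_Y+Q_B$ vanishes on $V^M$ and is $\ge\gamma$ on its orthogonal complement. Similarly for $Q_B+Q_K$ and $V^L$. The projections $Q_Y$ and $Q_K$ commute. Therefore
\begin{align*}
(Q_Y+Q_B)^2\ &\ge\ \gamma\,(Q_Y+Q_B),\\
(Q_B+Q_K)^2\ &\ge\ (1-\eta)(Q_B+Q_K),\\
(Q_Y+Q_K)^2\ &\ge\ Q_Y+Q_K.
\end{align*}
Setting $\Delta:=Q_Y+Q_B+Q_K\ge0$, the left hand sides add up to $\Delta^2+\Delta$. Hence
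$$
\Delta^2\ \ge\ \gamma\,Q_Y+(\gamma-\eta)\,Q_B+(1-\eta)\,Q_K\ \ge\ (\gamma-\eta)\Delta,
$$
so $\Delta\ge\gamma-\eta$ on $(\ker\Delta)^\perp$. By the two hypotheses a vector in $\ker\Delta$ is killed by $Q_M$ and $Q_L$. Thus $\ker\Delta=V^G$.
\end{proof}

\section{Powers of a Kazhdan group}\label{powers}
Until the end of Section \ref{glue}, $H$ is a perfect Kazhdan group which is normally generated by an involution $s$. Fix $m\ge2$ and set
$$
X\ :=\ \F_2^m,\qquad M\ :=\ H^X.
$$
We think of $M$ as the group of functions $X\to H$. For $A\subseteq X$ and $h\in H$ let $h_A\in M$ take the value $h$ on $A$ and $1$ elsewhere. These form a subgroup $H_A:=\{h_A:h\in H\}$.

Two subgroups of $M$ will concern us. The first is the diagonal $Y:=H_X\cong H$. The second is made from $s$ and the dot product on $X$,
\begin{equation}\label{Bdef}
B\ :=\ \{b_a:a\in X\}\ \cong\ \F_2^m,\qquad b_a(x)\ :=\ s^{\,a\cdot x}.
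\end{equation}
Although $M$ has $2^m$ factors, these two subgroups control it with a loss which is only polynomial in $m$.

\begin{prop}\label{poly}
There are constants $C_1,C_2\ge1$, depending only on $(H,s)$, such that on every representation $V$ of $M$,
$$
Q_Y+Q_B\ \ge\ \gamma_m\,Q_M,\qquad\text{where}\quad\gamma_m\ :=\ \frac{3}{16\,(m+1)\,C_1^2\,(2m)^{2\log_2C_2}}\,.
$$
\end{prop}

The proof occupies the rest of this Section. Fix $\xi\in V$ and let
$$
\varepsilon\ :=\ \max\big(\|Q_Y\xi\|,\,\|Q_B\,\xi\|\big).
$$

\subsection*{Affine subspaces}
By a \emph{hyperplane} we mean a subset $\{x\in X:a\cdot x=c\}$ with $a\in X$ and $c\in\F_2$. We allow $a=0$, so $\emptyset$ and $X$ count as hyperplanes.

\begin{lem}\label{affine}
There are $C_1,C_2\ge1$, depending only on $(H,s)$, such that
$$
\|Q_{H_A}\xi\|\ \le\ C_1\,(2m)^{\log_2C_2}\,\varepsilon
$$
whenever $A$ is an intersection of at most $m+1$ hyperplanes.
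\end{lem}

\begin{proof}
The Kazhdan group $H^2$ is generated by its diagonal and $(s,1)$, since the conjugates of $(s,1)$ by the diagonal generate $H\times1$. Let $C_1$ be the constant that Lemma \ref{subgps}(i) attaches to the diagonal and $\langle(s,1)\rangle$. For $A=\{x:a\cdot x=1\}$ we pull $V$ back by the homomorphism
$$
H^2\To M,\qquad(h,h')\longmapsto h_A\,h'_{X\smallsetminus A}.
$$
This takes the diagonal to $Y$ and $(s,1)$ to $b_a\in B$, and its image contains both $H_A$ and $H_{X\smallsetminus A}$. Therefore
\begin{equation}\label{hyp}
\|Q_{H_A}\xi\|\ \le\ C_1\,\varepsilon\qquad\text{for every hyperplane }A.
\end{equation}

Next, the Kazhdan group $H^3$ is generated by its two subgroups $\{(h,h,1)\}$ and $\{(1,h,h)\}$. Indeed their commutators generate the middle factor, because $H$ is perfect. Let $C_2$ be the corresponding constant from Lemma \ref{subgps}(i). Given any $A,A'\subseteq X$, pull $V$ back by
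$$
H^3\To M,\qquad(h,h',h'')\longmapsto h_{A\smallsetminus A'}\,h'_{A\cap A'}\,h''_{A'\smallsetminus A}.
$$
The two subgroups map onto $H_A$ and $H_{A'}$, and the image contains $H_{A\cap A'}$. So
\begin{equation}\label{cap}
\|Q_{H_{A\cap A'}}\xi\|\ \le\ C_2\max\big(\|Q_{H_A}\xi\|,\,\|Q_{H_{A'}}\xi\|\big).
\end{equation}

Intersecting one hyperplane at a time would lose a factor exponential in $m$, so instead we double their number at each step. By \eqref{hyp}, \eqref{cap} and induction on $t$, an intersection $A$ of at most $2^t$ hyperplanes has $\|Q_{H_A}\xi\|\le C_1C_2^t\,\varepsilon$. The least $t$ with $2^t\ge m+1$ satisfies $2^t\le2m$, so that $C_2^t\le(2m)^{\log_2C_2}$.
\end{proof}

\subsection*{Isolating a point}
Lemma \ref{affine} already applies to the points $A=\{x\}$. But summing over them would cost a factor of $2^m$, which is too much. We use a \emph{random} affine subspace instead, following \cite{VV}. Pick $j\in\{1,\dots,m+1\}$ uniformly, then pick $(a_1,c_1),\dots,(a_j,c_j)\in X\times\F_2$ uniformly and independently, and set
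\begin{equation}\label{random}
A\ :=\ \big\{x\in X\ :\ a_i\cdot x=c_i\text{ for }i=1,\dots,j\big\}.
\end{equation}

\begin{lem}\label{isolate}
For any nonempty $\Sigma\subseteq X$, the probability that $A\cap\Sigma$ is a single point is at least $\frac3{16(m+1)}$.
\end{lem}

\begin{proof}
There is a $j\in\{1,\dots,m+1\}$ for which $\mu:=2^{-j}|\Sigma|$ lies in $\big(\frac14,\frac12\big]$. Condition on this $j$. Then each point lies in $A$ with probability $2^{-j}$. For $x\ne y$ the pair $(a_i\cdot x+c_i,\ a_i\cdot y+c_i)$ is uniform on $\F_2^2$, so both points lie in $A$ with probability $2^{-2j}$. Hence $A\cap\Sigma$ is a single point with conditional probability at least
\[
\sum_{x\in\Sigma}\Big(2^{-j}-\big(|\Sigma|-1\big)2^{-2j}\Big)\ \ge\ \mu-\mu^2\ \ge\ \tfrac3{16}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{poly}]
Each factor $H_{\{x\}}$ is normal in $M$. So the projections $P_{H_{\{x\}}}$ commute with $M$, and therefore with each other. They give an orthogonal decomposition into $M$-invariant subspaces
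$$
V\ =\ \bigoplus_{\Sigma\subseteq X}V_\Sigma,\qquad V_\Sigma\ :=\ \prod_{x\in\Sigma}Q_{H_{\{x\}}}\prod_{x\notin\Sigma}P_{H_{\{x\}}}\,V,
$$
in which $V_\emptyset=V^M$. Write $\xi=\sum_\Sigma\xi_\Sigma$ accordingly.

Suppose $A\cap\Sigma=\{x\}$. The factors indexed by $A\smallsetminus\{x\}$ act trivially on $V_\Sigma$, so $h_A$ acts there as $h_{\{x\}}$. Since $x\in\Sigma$ it follows that $H_A$ fixes no nonzero vector of $V_\Sigma$. That is, $Q_{H_A}\xi_\Sigma=\xi_\Sigma$. Thus for every $A\subseteq X$,
$$
\|Q_{H_A}\xi\|^2\ \ge\ \sum_{\Sigma\,:\,|A\cap\Sigma|=1}\|\xi_\Sigma\|^2.
$$
Now average over \eqref{random}. Applying Lemma \ref{affine} on the left and Lemma \ref{isolate} on the right gives
$$
C_1^2\,(2m)^{2\log_2C_2}\,\varepsilon^2\ \ge\ \frac3{16(m+1)}\sum_{\Sigma\ne\emptyset}\|\xi_\Sigma\|^2\ =\ \frac3{16(m+1)}\,\|Q_M\xi\|^2.
$$
Since $\big\langle(Q_Y+Q_B)\xi,\xi\big\rangle\ge\varepsilon^2$ this is the inequality claimed.
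\end{proof}

\section{A finite group}\label{finite}
We now put $B$ inside a second group $L$. This one is finite and does not depend on $H$.

\subsection*{Quadratic phases}
The space $\C^X$ has two orthonormal bases: the coordinate vectors $\delta_x$ and their Fourier transforms
$$
\chi_y\ :=\ 2^{-m/2}\sum\nolimits_{x\in X}(-1)^{x\cdot y}\,\delta_x,\qquad y\in X.
$$
Given $a\in X$ and a function $q\colon X\to\F_2$ we define involutions $Z_a,\,D_q\in U(\C^X)$ by
$$
Z_a\,\delta_x\ :=\ (-1)^{a\cdot x}\,\delta_x,\qquad D_q\,\chi_y\ :=\ (-1)^{q(y)}\,\chi_y.
$$
Then $Z_a\,\chi_y=\chi_{y+a}$, from which we read off
\begin{equation}\label{conj}
D_q\,Z_a\,D_q^{-1}\ =\ D_{\partial_aq}\,Z_a,\qquad\text{where}\quad\partial_aq(y)\ :=\ q(y+a)+q(y).
\end{equation}
Consider the three finite subgroups of $U(\C^X)$ defined by polynomials of low degree,
\begin{align*}
F\ &:=\ \{D_\ell\ :\ \deg\ell\le1\},\\
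E\ &:=\ \{D_\ell\,Z_a\ :\ \deg\ell\le1,\ a\in X\},\\
K\ &:=\ \{D_q\ :\ \deg q\le2\}.
\end{align*}
Here $E$ is the real Pauli group. Its elements commute up to the sign $-1=D_1\in F$. Since $\partial_a$ lowers degree, \eqref{conj} shows that $K$ normalises $E$. But $K$ does not permute the coordinate lines: since $\delta_0=2^{-m/2}\sum_y\chi_y$,
\begin{equation}\label{half}
\big\langle D_{y_1y_2}\,\delta_0,\,\delta_0\big\rangle\ =\ 2^{-m}\sum\nolimits_y(-1)^{y_1y_2}\ =\ \tfrac12.
\end{equation}

\begin{defn}\label{Ldef}
Let $L:=E\rtimes K$ be the semidirect product for the conjugation action of $K$ on $E$.\footnote{This is the abstract semidirect product. Inside $L$ the subgroups $E$ and $K$ meet trivially, although inside $U(\C^X)$ they do not. From now on $F$ means the subgroup of $E$.} We identify the group $B$ of \eqref{Bdef} with a subgroup of $E\subset L$ by $b_a\mapsto Z_a$.
\end{defn}

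\subsection*{Averaging}
The invariants of $B$ and $K$ are very nearly orthogonal. The calculation is a variant of the ``Clifford twirl'' of quantum information theory; see for instance \cite{DLT}.

\begin{prop}\label{expo}
On every representation $V$ of $L$,
$$
Q_B+Q_K\ \ge\ (1-\eta_m)\,Q_L,\qquad\text{where}\quad\eta_m\ :=\ 2^{(1-m)/2}.
$$
\end{prop}

\begin{proof}
For $a\ne0$ let $F_a\subset F$ be the subgroup of those $D_\ell$ with $\ell(a)=\ell(0)$. The homomorphism $K\to F$ given by $D_q\mapsto D_{\partial_aq}$ lands in $F_a$. It is onto $F_a$: if $\lambda$ is linear with $\lambda(a)=1$ then $\partial_a(\lambda\ell)=\ell$ for every $D_\ell\in F_a$. So by \eqref{conj} the average of the $K$-conjugates of $P_B=2^{-m}\sum_aZ_a$ is
\begin{equation}\label{twirl}
T\ :=\ \frac1{|K|}\sum_{g\in K}g\,P_B\,g^{-1}\ =\ 2^{-m}\Big(1+\sum_{a\ne0}P_{F_a}Z_a\Big).
\end{equation}

We evaluate this on the summands of
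$$
V\ =\ V_-\ \oplus\ \bigoplus\nolimits_{v\in X}V_v.
$$
Here $V_-$ is the $(-1)$-eigenspace of the central element $D_1\in E$. Its complement is a representation of the abelian group $E/\langle D_1\rangle$, and $V_v$ is the subspace on which each $D_\ell\in F$ acts by $(-1)^{\ell(v)+\ell(0)}$. All of the summands are $E$-invariant. Notice that $F_a$ acts trivially on $V_v$ if $v\in\{0,a\}$, and by a nontrivial character otherwise.
\begin{itemize}
\item On $V_-$ every $P_{F_a}$ vanishes, so $T=2^{-m}$. Also $P_E=0$.
\item On $V_v$ with $v\ne0$ we get $T=2^{-m}(1+Z_v)$. Again $P_E=0$.
\item On $V_0$ every $P_{F_a}$ is the identity, so $T=P_B=P_E$.
\end{itemize}
Thus $\|T-P_E\|\le2^{1-m}$. Multiply by $P_K$ on both sides. By \eqref{twirl} we have $P_KTP_K=P_KP_BP_K$, while $P_KP_EP_K=P_L$ because $L=EK$. Therefore
$$
\|P_KP_BP_K-P_L\|\ \le\ 2^{1-m}.
$$

It remains to work on $(V^L)^\perp$, where this says $\|P_BP_K\|\le\eta_m$. Any two orthogonal projections satisfy
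$$
\|P+P'\|\ =\ \left\|\begin{pmatrix}P&PP'\\P'P&P'\end{pmatrix}\right\|\ \le\ 1+\|PP'\|,
$$
the equality being $\|UU^*\|=\|U^*U\|$ for the row $U=(P\ \,P')$. Hence $Q_B+Q_K=2-P_B-P_K\ge1-\eta_m$ on $(V^L)^\perp$.
\end{proof}

\section{Gluing}\label{glue}
We have two groups $M$ and $L$ with a common subgroup $B$. We glue them along it and make $Y\subset M$ commute with $K\subset L$,
\begin{equation}\label{Gdef}
G\ :=\ \big(M*_BL\big)\big/\nc{\,[y,g]\ :\ y\in Y,\ g\in K\,}.
\end{equation}
Since $\gamma_m$ decays polynomially in $m$ and $\eta_m$ exponentially, we can now fix $m\ge2$ so that
\begin{equation}\label{mlarge}
\eta_m\ <\ \gamma_m.
\end{equation}

\begin{prop}\label{GT}
$G$ is Kazhdan. It is finitely presented if $H$ is.
\end{prop}

\begin{proof}
By Propositions \ref{poly} and \ref{expo} and \eqref{mlarge}, Lemma \ref{three} applies to the images in $G$ of $M,L,Y,B,K$. So on every representation of $G$,
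$$
Q_Y+Q_B+Q_K\ \ge\ (\gamma_m-\eta_m)\,Q_G.
$$
This implies \eqref{control} for the images of $Y,B,K$. They are Kazhdan, because $Y\cong H$ while $B$ and $K$ are finite. So $G$ is Kazhdan by Lemma \ref{subgps}(ii).

If $H$ is finitely presented then so is $M*_BL$. In \eqref{Gdef} it is enough to let $y$ run over a finite generating set of $Y$, so we impose only finitely many more relations.
\end{proof}

The relations in \eqref{Gdef} were chosen because they hold on $\C^X\otimes W$.

\begin{prop}\label{extend}
For any representation $(W,\rho)$ of $H$ there is a representation of $G$ on $\C^X\otimes W$ in which $f\in M$ and $g\in K$ act by
\begin{equation}\label{acts}
f(\delta_x\otimes v)\ =\ \delta_x\otimes\rho\big(f(x)\big)v\qquad\text{and}\qquad g\otimes1.
\end{equation}
\end{prop}

\begin{proof}
Let $\Pi_\pm:=\frac12\big(1\pm\rho(s)\big)$ be the projections onto the two eigenspaces of $\rho(s)$. We let $u\in E$ act as a gate controlled by $s$,
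\begin{equation}\label{ctrl}
u\ \longmapsto\ 1\otimes\Pi_+\,+\,u\otimes\Pi_-.
\end{equation}
This is a representation of $E$. Conjugating it by $g\otimes1$ replaces $u$ by $gug^{-1}$, so together with the action of $K$ it defines a representation of $L=E\rtimes K$.

Since $\rho(s)^{a\cdot x}=\Pi_++(-1)^{a\cdot x}\,\Pi_-$, the action \eqref{acts} of $b_a\in M$ is $1\otimes\Pi_++Z_a\otimes\Pi_-$. This agrees with the action \eqref{ctrl} of $Z_a\in L$, so we get a representation of $M*_BL$. Finally $h_X\in Y$ acts by $1\otimes\rho(h)$, which commutes with $g\otimes1$.
\end{proof}

Taking $W=\ell^2(H)$ in \eqref{acts} shows that $M$ and $K$ inject into $G$. Together with \eqref{half} and Proposition \ref{GT} this proves Theorem \ref{gadget}.

\section{Small elements}\label{smallsec}
\subsection*{The group $H$}
We apply the construction to the group of block matrices
\begin{equation}\label{Hdef}
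H\ :=\ \left\{\begin{pmatrix}1&u^t&c\\0&g&v\\0&0&1\end{pmatrix}\ :\ g\in SL_3(\Z),\ \ u,v\in\Z^3,\ \ c\in\Z\right\}\ \subset\ SL_5(\Z).
\end{equation}
It is finitely presented, perfect, Kazhdan and normally generated by an involution; we check these standard facts in Appendix \ref{app}. So \eqref{Gdef} is a finitely presented Kazhdan group $G$.

Let $z\in H$ be the central element with $g=1$, $u=v=0$ and $c=1$. For $N\ge2$ the group $H$ acts on the finite set $\Z/N\times(\Z/N)^3$ by
$$
(t,y)\ \longmapsto\ (t+u\cdot y+c,\ gy+v),
$$
and so on the functions on this set. Since $z$ is central and acts by $t\mapsto t+1$, its $e^{2\pi i/N}$-eigenspace is a representation $W_N$ of $H$ of dimension $N^3$. Proposition \ref{extend} turns this into a representation
\begin{equation}\label{rhoN}
\rho_N\,\colon\,G\To U\big(\C^X\otimes W_N\big)\quad\text{of dimension}\quad2^mN^3.
\end{equation}

\subsection*{Commutators}
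Let $\alpha:=z_{\{0\}}\in M$ be the copy of $z$ in the factor $0\in X$, and let $\beta\in G$ be its conjugate by $D_{y_1y_2}\in K$. Write $\theta:=2\pi/N$. By \eqref{acts},
\begin{equation}\label{ab}
\rho_N(\alpha)\ =\ e^{i\theta R}\otimes1,\qquad\rho_N(\beta)\ =\ e^{i\theta R'}\otimes1,
\end{equation}
where $R$ and $R'$ are the orthogonal projections of $\C^X$ onto the lines through $\delta_0$ and $D_{y_1y_2}\delta_0$. They do not depend on $N$. By \eqref{half} the lines are neither equal nor orthogonal, so $\ad_R(R')\ne0$. Since $\ad_R$ is diagonalisable it has the same kernel as its positive powers, so
\begin{equation}\label{nonzero}
\ad_R^{\,j-1}(R')\ \ne\ 0\qquad\text{for all }j\ge1.
\end{equation}
Define elements of $G$ by $w_1:=\beta$ and $w_{j+1}:=[\alpha,w_j]$.

\begin{lem}\label{comm}
For fixed $j\ge1$ we have $\rho_N(w_j)=U_j\otimes1$, where as $N\to\infty$,
$$
U_j\ =\ 1+(i\theta)^j\ad_R^{\,j-1}(R')+O\big(\theta^{j+1}\big).
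$$
\end{lem}

\begin{proof}
The case $j=1$ is \eqref{ab}. For the inductive step set $U:=e^{i\theta R}=1+i\theta R+O(\theta^2)$. Then $U_{j+1}=UU_jU^{-1}U_j^{-1}$, so
$$
U_{j+1}-1\ =\ \Big((U-1)(U_j-1)-(U_j-1)(U-1)\Big)\,U^{-1}U_j^{-1}.
$$
The large bracket is $(i\theta)^{j+1}\ad_R^{\,j}(R')+O(\theta^{j+2})$, and $U^{-1}U_j^{-1}=1+O(\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
Given $k$, set $w:=w_{3k+1}$. By Lemma \ref{comm} and \eqref{nonzero} there is a constant $C$ such that
$$
0\ <\ \|\rho_N(w)-1\|\ \le\ C\,N^{-3k-1}\qquad\text{for all large }N.
$$
For these $N$ pick an irreducible summand $\pi_N$ of $\rho_N$ on which $w$ acts nontrivially. By \eqref{rhoN} its dimension is $d_N\le2^mN^3$. Therefore $d_N^{\,k}\,\|\pi_N(w)-1\|\le2^{mk}C/N\to0$.
\end{proof}

\section{Instability}
\subsection*{Imposing the relation}
The next result rests on the isolation of finite dimensional representations of Kazhdan groups \cite{Wa}. This has been used to obstruct stability before, in the normalised Hilbert-Schmidt norm; see \cite{BL} and \cite{ISW, Do}.

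\begin{prop}\label{quot}
Let $G$ be any Kazhdan group, and suppose $w\in G$ and irreducible representations $\pi_N\colon G\to U(d_N)$ satisfy \eqref{tiny}. Set $\Gamma:=G/\nc w$ and pick a set-theoretic section $\tau\colon\Gamma\to G$ of the quotient map.

Then $d_N\to\infty$ and, after discarding finitely many $N$, the maps $\varphi_N:=\pi_N\circ\tau$ satisfy \emph{(a)} and \emph{(b)} of Theorem \ref{quant} for some $S$ and $c$.
\end{prop}

\begin{proof}
Let $g,g'\in G$ have the same image in $\Gamma$. Then $g^{-1}g'$ is a product of some number $n$ of conjugates of $w^{\pm1}$, so for all $N$,
\begin{equation}\label{area}
\|\pi_N(g)-\pi_N(g')\|\ \le\ n\,\|\pi_N(w)-1\|.
\end{equation}
Taking $g=\tau(x)\tau(y)$ and $g'=\tau(xy)$ proves (a).

For (b) fix a finite generating set $S_G$ of $G$ with constant $\kappa$ as in \eqref{kappa}, and let $S$ be its image in $\Gamma$. Regard $(V,\sigma)$ as a representation of $G$ with $\sigma(w)=1$. Then $G$ acts unitarily on the Hilbert-Schmidt maps $\C^{d_N}\to V$ by
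$$
A\ \longmapsto\ \sigma(g)\,A\,\pi_N(g)^{-1}.
$$
A nonzero invariant vector would be an intertwiner, and injective since $\pi_N$ is irreducible. This is impossible because $\sigma(w)=1\ne\pi_N(w)$. So we may apply \eqref{kappa} to the isometry $\iota$, with $Q_G\,\iota=\iota$ and $\|\iota\|_2^2=d_N$. We find a $g\in S_G$ with
\begin{align}\nonumber
\kappa^2d_N\ \le\ \big\|\sigma(g)\,\iota\,\pi_N(g)^{-1}-\iota\big\|_2^2\ &=\ 2\Re\tr\Big(\big(\pi_N(g)-\iota^*\sigma(g)\,\iota\big)\pi_N(g)^{-1}\Big)\\
&\le\ 2\,\big\|\pi_N(g)-\iota^*\sigma(g)\,\iota\big\|_1.\label{far}
\end{align}
Let $x\in S$ be the image of $g$. Since $S_G$ is finite, \eqref{area} gives $\|\pi_N(g)-\varphi_N(x)\|\le\kappa^2/4$ for all $N\ge N_0$, where $N_0$ is independent of $\sigma$, $\iota$ and $g$. For these $N$, \eqref{far} and \eqref{holder} give
$$
\big\|\varphi_N(x)-\iota^*\sigma(x)\,\iota\big\|_p\ \ge\ \Big(\frac{\kappa^2}2-\frac{\kappa^2}4\Big)\,d_N^{1/p}.
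$$
This is (b) with $c=\kappa^2/4$.

Finally, suppose $d_N$ is constant along a subsequence. By compactness a further subsequence of the $\pi_N$ converges pointwise to a representation $\sigma$ of $G$, and $\sigma(w)=1$ by \eqref{tiny}. This contradicts \eqref{far} with $\iota$ the identity.
\end{proof}

Applied to the pair $(G,w)$ of Theorem \ref{small} this already proves Theorems \ref{main} and \ref{quant} for the finitely presented Kazhdan group
$$
\Gamma_0\ :=\ G/\nc w,
$$
apart from the words ``torsion-free hyperbolic''.

\subsection*{Hyperbolic examples}
For those we quote the following.

\begin{thm}[{\cite[Theorem 1.1 and Section 2.1]{OW}}]\label{rips}
Every finitely presented group $\Gamma_0$ sits in an exact sequence
$$
1\To\Lambda\To\Gamma\To\Gamma_0\To1
$$
in which $\Lambda$ is Kazhdan and $\Gamma$ has a finite graphical $\frac16$ small cancellation presentation. In particular $\Gamma$ is torsion-free and hyperbolic.\hfill$\square$
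\end{thm}

Pulling $\varphi_N$ back to $\Gamma$ is not quite enough, since $\Gamma$ has more representations than $\Gamma_0$ which might be used to correct it. So we pull back $G$ as well.

\begin{proof}[Proof of Theorem \ref{quant}]
Fix $k$, take $G,\,w,\,\pi_N$ from Theorem \ref{small}, and apply Theorem \ref{rips} to $\Gamma_0=G/\nc w$. Form the fibre product
$$
\wt G\ :=\ \Gamma\times_{\Gamma_0}G,\qquad\wt w\ :=\ (1,w)\ \in\ \wt G.
$$
The projection $\wt G\to G$ is onto with kernel $\Lambda$. Hence $\wt G$ is Kazhdan, and the $\pi_N$ pull back to irreducible representations of $\wt G$ which satisfy \eqref{tiny} with $\wt w$ in place of $w$.

The other projection $\wt G\to\Gamma$ is onto with kernel $1\times\nc w$. This is the normal closure of $\wt w$ in $\wt G$, because $\wt G\to G$ is onto. Thus $\Gamma\cong\wt G/\nc{\wt w}$ is Kazhdan, and Proposition \ref{quot} applied to $(\wt G,\wt w)$ gives (a) and (b).
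\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $k=1$ in Theorem \ref{quant}. By (a) and \eqref{holder} the $\varphi_N$ satisfy \eqref{defect} for every $p\in[1,\infty]$. By (b), with $\iota$ the identity, any homomorphism $\Gamma\to U(d_N)$ differs from $\varphi_N$ by at least $c$ in $p$-norm at some element of the finite set $S$.
\end{proof}

\appendix
\section{Properties of $H$}\label{app}
Let $H\subset SL_5(\Z)$ be the group \eqref{Hdef}. Let $s\in H$ have $u=v=0$, $c=0$ and
$$
g\ =\ \begin{pmatrix}0&1&0\\1&0&0\\0&0&-1\end{pmatrix}.
$$

\begin{prop}
$H$ is finitely presented, perfect and Kazhdan, and is normally generated by the involution $s$.
\end{prop}

\begin{proof}
It is an extension of $SL_3(\Z)$ by a finitely generated nilpotent group, so it is finitely presented.

It is generated by the elementary matrices $e_{ij}\in SL_5(\Z)$ with $i\ne j$, $\,i\le4$ and $j\ge2$. For any such pair we can pick $l\in\{2,3,4\}\smallsetminus\{i,j\}$. Then $e_{il},\,e_{lj}\in H$ and
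\begin{equation}\label{stein}
e_{ij}\ =\ [e_{il},e_{lj}].
\end{equation}
So $H$ is perfect.

Conjugation by $s$ takes $e_{34}$ to $e_{24}^{-1}$, which commutes with $e_{23}$. Therefore $e_{24}=[e_{23},e_{34}]$ is trivial in $H/\nc s$. So are all the $e_{ij}$ with $i,j\in\{2,3,4\}$, since they are conjugate to $e_{24}$ in $SL_3(\Z)$. Now \eqref{stein} kills $e_{1j}$ and $e_{j5}$ for $j\in\{2,3,4\}$, and finally $e_{15}=z$. Thus $\nc s=H$.

For property (T) consider the subgroups
$$
H_1\ :=\ \{v=0,\ c=0\},\qquad H_2\ :=\ \{u=0,\ c=0\}.
$$
Both are isomorphic to $SL_3(\Z)\ltimes\Z^3$, so both are Kazhdan. Every element of $H$ can be written $z^c\,h_2\,h_1$ with $h_i\in H_i$, and $z^c=[e_{12}^{\,c},e_{25}]$. So it is a product of six elements of $H_1\cup H_2$. By \eqref{hull}, in any representation of $H$,
$$
\|Q_H\,\xi\|\ \le\ \sup_{h\in H}\|h\xi-\xi\|\ \le\ 12\max_i\|Q_{H_i}\xi\|.
$$
Hence $H$ is Kazhdan by Lemma \ref{subgps}(ii).
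\end{proof}

\end{document}
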